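\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}{\indent Lemma}[section]
\newtheorem{corollary}{\indent Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\mathrm{supp}\,}

\begin{document}

\title{\LARGE A short proof of the propagation speed \\
for degenerate diffusion equations with time delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a population model with porous medium diffusion and a delayed birth term.
Xu, Ji, Mei and Yin showed that its semi-compactly supported solutions spread at
the speed $c^*(m,r)$ of the sharp traveling wave. Their proof solves a singular
delayed ordinary differential equation for each nearby speed and compares the
solutions through a phase transform. We prove the same theorem, under the same
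hypotheses, by a direct computation. Adding a small exponential term to the
$m$-th power of the sharp wave gives an upper solution for every speed above
$c^*(m,r)$, and subtracting it gives a lower solution for every positive speed
below $c^*(m,r)$. Local convergence to the positive equilibrium follows from one
stationary lower solution and the fact that a bounded concave function on the
line is constant.
\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{eq-main}
\begin{cases}
u_t=\Delta u^m-d(u)+b(u(t-r,x)),\quad &x\in\R^n,~t>0,\\[1mm]
u(s,x)=u_0(s,x), &x\in\R^n,~s\in[-r,0],
\end{cases}
\end{equation}
where $n\ge1$, $m>1$ and $r\ge0$. The unknown $u$ is the density of the adults of
a species that matures in time $r$, and $b$ and $d$ are its birth and death
functions. The term $\Delta u^m$ models dispersal driven by crowding.

For linear diffusion without delay, Aronson and Weinberger \cite{AW} identified
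the spreading speed with the minimal speed of traveling waves. Delayed equations
with linear diffusion are covered by the theories of Thieme and Zhao \cite{TZ}
and of Liang and Zhao \cite{LZ}. When $m>1$, the slowest wave is of sharp type:
it vanishes on a half space. That it determines the spreading speed when $r=0$
was shown, in various settings, by Medvedev, Ono and Holmes \cite{MOH} and by
G\'arriz \cite{Garriz}, among others.

For $m>1$ and $r>0$, Xu, Ji, Mei and Yin constructed the sharp wave in
\cite{Non20} and proved the spreading theorem in \cite{XJMY}. Their proof is the
only one we know in this setting, and it has two parts. First, for each
$c\ne c^*$ the wave equation is solved step by step from its singular point. The
solutions are ordered by a phase transform with delay, and results of
\cite{Non20,JDE20} on their shape and their dependence on $c$ turn them into
upper and lower solutions. Second, local convergence to the positive equilibrium
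is derived from a Barenblatt type lower solution, followed by another lower
solution whose amplitude solves an auxiliary delay equation.

Our aim is to replace both parts by short arguments. In the first part we solve
no differential equation. If $\phi$ is the sharp wave, our upper and lower
solutions are obtained from
\begin{equation}\label{eq-idea}
w^m=\phi^m\pm\varepsilon\chi,\qquad
\chi=0\ \text{ near the sharp edge},\qquad
\chi=e^{\lambda\xi}\ \text{ for large }\xi,
\end{equation}
and one identity verifies both. No information on the behavior of $\phi$ at the
edge, or on its rate of convergence at infinity, is needed. In the second part we
use a lower solution that is independent of time, so that the delay plays no role.

Several of the ideas are classical. Building comparison functions out of the wave
itself, with the slope of the wave absorbing the errors on a bounded interval,
goes back to Fife and McLeod \cite{FM}. For porous medium diffusion without delay
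this was done by Bir\'o \cite{Biro} and G\'arriz \cite{Garriz}, who rescale the
amplitude of the wave. Their equations have a linearly stable positive
equilibrium, which the hypotheses of \cite{XJMY} do not guarantee. The
exponential in \eqref{eq-idea} makes up for this, by the mechanism behind
Sattinger's weighted norms \cite{Sattinger}. Following the monotone solution that
starts from a stationary lower solution is a method of \cite{AW}. Cutting off a
lower solution at its first maximum, and the use of a cosine profile, are also
found in \cite{XJMY}. What we contribute is the construction \eqref{eq-idea} for
problem \eqref{eq-main} and the short proof that results.

We now state the results. As in \cite{XJMY}, we assume that for some $\kappa>0$,
\begin{equation}\label{eq-H}
\begin{aligned}
&b,d\in C^2([0,+\infty)),\quad b',d'\ge0,\quad b(0)=d(0)=0,\quad b'(0)>d'(0),\\
&b>d\ \text{ on }(0,\kappa),\qquad b<d\ \text{ on }(\kappa,+\infty).
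\end{aligned}
\end{equation}
In particular $b(\kappa)=d(\kappa)$ and $d'(\kappa)\ge b'(\kappa)\ge0$, and
$d'(\kappa)=b'(\kappa)$ is allowed. Initial data are non-negative, bounded and
continuous. For $x_0\in\R^n$ and a unit vector $\nu$ we write
$$
\eta=(x-x_0)\cdot\nu,\qquad \Pi(x_0,\nu)=\{x\in\R^n;\ \eta\ge0\}.
$$
Substituting $u=w(\eta+ct)$ in \eqref{eq-main} leads to the operator
$$
L_c[w](\xi):=cw'(\xi)-(w^m)''(\xi)+d(w(\xi))-b(w(\xi-cr)).
$$
The following known result defines the speed $c^*$.

\begin{theorem}[\cite{Non20}]\label{th-sharp}
There is a unique $c^*=c^*(m,r)>0$ for which $L_{c^*}[\phi]=0$ has a continuous
non-decreasing solution $\phi$, in the sense of distributions on $\R$, with
$$
\phi=0\ \text{ on }(-\infty,0],\qquad \phi>0\ \text{ on }(0,+\infty),\qquad
\phi(+\infty)=\kappa.
$$
It is the minimal speed of increasing traveling waves connecting $0$ and $\kappa$.
\end{theorem}

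We use only the existence of the pair $(c^*,\phi)$, and none of the lemmas from
its construction. The theorem we prove is \cite[Theorem 1.2]{XJMY}.

\begin{theorem}\label{th-main}
Let $u$ solve \eqref{eq-main}, and suppose that for all $s\in[-r,0]$,
\begin{equation}\label{eq-data}
\supp u_0(s,\cdot)\subset\Pi(x_0,\nu),\qquad u_0(s,x)\ge\phi_0(\eta),
\end{equation}
where $\phi_0\ge0$ is continuous and not identically zero. Let $0<c_1<c^*<c_2$
and $0<\kappa_1<\kappa<\kappa_2$. Then there are $T>0$ and continuous
non-decreasing functions $\phi_1,\phi_2$, positive on $(0,+\infty)$ and zero
elsewhere, with $\phi_1(+\infty)\ge\kappa_1$ and $\phi_2(+\infty)\le\kappa_2$,
such that
\begin{equation}\label{eq-bounds}
\phi_1(c_1t-|\eta|)\le u(t,x)\le\phi_2(\eta+c_2t),\qquad x\in\R^n,~t\ge T.
\end{equation}
In particular, for $t\ge T$,
\begin{equation}\label{eq-support}
\Pi(x_0-c_1t\nu,\nu)\cap\Pi(x_0,-\nu)\subset\supp u(t,\cdot)
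\subset\Pi(x_0-c_2t\nu,\nu).
\end{equation}
\end{theorem}

In \cite{XJMY} the bounds are stated for $\eta\le0$, where the left side of
\eqref{eq-bounds} is $\phi_1(\eta+c_1t)$. Letting $c_1,c_2\to c^*$ and
$\kappa_1,\kappa_2\to\kappa$ in \eqref{eq-bounds} gives the following.

\begin{corollary}
In the setting of Theorem \ref{th-main},
$$
\lim_{t\to+\infty}\ \inf_{\{x;\,u(t,x)>0\}}\frac{\eta}{t}
=\lim_{t\to+\infty}\ \sup_{\{x;\,\eta\le0,\ u(t,x)=0\}}\frac{\eta}{t}=-c^*,
$$
and for every $x\in\R^n$,
$$
\lim_{t\to+\infty}u(t,x-ct\nu)=
\begin{cases}
\kappa,\quad &\text{if }|c|<c^*,\\
0, &\text{if }c>c^*.
\end{cases}
$$
\end{corollary}

\section{Proof of the main result}

An upper (lower) solution of \eqref{eq-main} is a non-negative, bounded and
continuous function on $[-r,+\infty)\times\R^n$ that satisfies the equation with
$\ge$ ($\le$) in place of $=$, in the sense of distributions for $t>0$. Like
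\cite{XJMY}, we rely on two standard facts:
\begin{itemize}
\item problem \eqref{eq-main} has a unique non-negative, bounded and continuous
solution;
\item (comparison) a lower solution that lies below an upper solution for
$t\in[-r,0]$ does so for all $t>0$.
\end{itemize}
These belong to the basic theory of the porous medium equation with lower order
terms \cite{ACP,Pablo,Sacks,PME}. For $r>0$ that theory is applied successively
on $[0,r],[r,2r],\dots$, where the birth term is a known source that depends
monotonically on the previous step.

It is convenient to work with $m$-th powers. Put
$$
\Phi=\phi^m,\qquad K=\kappa^m,\qquad \beta(s)=s^{1/m},\qquad
B=b\circ\beta,\qquad D=d\circ\beta.
$$
The functions $\beta,B,D$ are continuous and non-decreasing on $[0,+\infty)$ and
are $C^1$ on $(0,+\infty)$. Moreover $D'(K)\ge B'(K)\ge0$. The equation
$L_{c^*}[\phi]=0$ says that $\Phi'-c^*\phi$ has a continuous derivative. Hence
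$\Phi\in C^1(\R)\cap C^2((0,+\infty))$.

\begin{lemma}\label{le-slope}
We have $\phi'>0$ on $(0,+\infty)$.
\end{lemma}
{\it\bfseries Proof.}
Suppose that $\Phi'(a)=0$ for some $a>0$. Since $\Phi'\ge0$, also $\Phi''(a)=0$,
and the equation gives $b(\phi(a-c^*r))=d(\phi(a))$. Fix $a'\in(0,a)$ and let
$y=\Phi(a)-\Phi\ge0$ on $[a',a]$. On this interval, by monotonicity,
$$
y''(\xi)=b(\phi(\xi-c^*r))-d(\phi(\xi))-c^*\phi'(\xi)
\le D(\Phi(a))-D(\Phi(\xi))\le Cy(\xi).
$$
As $y(a)=y'(a)=0$, we get $y(\xi)\le Ca\int_\xi^a y$, and Gronwall's inequality
yields $\Phi(a')=\Phi(a)$. Letting $a'\to0$ gives $\Phi(a)=0$, a contradiction.
$\hfill\Box$

\medskip

The next lemma is the main step. By a \emph{profile of height} $k$ we mean a
continuous non-decreasing function on $\R$ that vanishes exactly on $(-\infty,0]$
and equals $k$ near $+\infty$.

\begin{lemma}[Upper and lower solutions]\label{le-profile}
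In the sense of distributions on $\R$, the following hold.

$\mathrm{(i)}$ If $c>c^*$ and $M>\kappa$, then $L_c[w]\ge0$ for some profile $w$
of height $M$.

$\mathrm{(ii)}$ If $0<c<c^*$ and $0<\kappa_1<\kappa$, then $L_c[w]\le0$ for some
profile $w$ of height $k\in(\kappa_1,\kappa)$.
\end{lemma}
{\it\bfseries Proof.}
Step I. We perturb the wave. Let $\sigma=\pm1$ be the sign of $c-c^*$, and let
$\lambda=c\beta'(K)/2$. Choose $\delta\in(0,K/2)$ so small that for all
$s_1,s_2,s_3\in I:=[K-2\delta,K+2\delta]$,
\begin{equation}\label{eq-delta}
\sigma\big(c\beta'(s_1)-c^*\beta'(s_2)\big)>0,\qquad
c\lambda\beta'(s_1)-\lambda^2+D'(s_2)-e^{-\lambda cr}B'(s_3)>0.
\end{equation}
This is possible by continuity: at $s_1=s_2=s_3=K$ the first expression equals
$|c-c^*|\beta'(K)$ and the second is at least $\lambda^2$. We also require
$K+\delta<M^m$ in case (i) and $K-\delta>\kappa_1^m$ in case (ii).

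Fix $\ell>1$ with $\Phi(\ell)>K-\delta$, and a smooth non-decreasing function
$\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi(\xi)=e^{\lambda\xi}$ on
$[\ell,+\infty)$. For $\varepsilon>0$ define $R$ by
$\varepsilon e^{\lambda R}=\delta$, and set
$$
W=\Phi+\sigma\varepsilon\chi,\qquad w=\beta(W)\qquad\text{on }(-\infty,R].
$$
By Lemma \ref{le-slope}, for all small $\varepsilon$ we have
\begin{equation}\label{eq-small}
R>\ell+cr,\qquad W'>0\ \text{ on }(0,\ell],\qquad W(\ell)>K-\delta.
\end{equation}
On $[\ell,R]$ both $\Phi$ and $W$ take values in $I$. In particular $W>0$ on
$(0,R]$.

Step II. We show that $\sigma L_c[w]\ge0$ on $(-\infty,R]$ if $\varepsilon$ is
small. Write $\Phi_c=\Phi(\cdot-cr)$ and $W_c=W(\cdot-cr)$. Subtracting
$L_{c^*}[\phi]=0$ from $L_c[w]$, we find that $\sigma L_c[w]=P+Q+E$ on $(0,R]$,
where
\begin{align*}
P&=\sigma\big(c\beta'(W)-c^*\beta'(\Phi)\big)\Phi',\\
Q&=\sigma\big(B(\Phi_{c^*})-B(\Phi_c)\big),\\
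E&=\varepsilon\big(c\beta'(W)\chi'-\chi''\big)
+\sigma\big(D(W)-D(\Phi)\big)-\sigma\big(B(W_c)-B(\Phi_c)\big).
\end{align*}
Since $B\circ\Phi$ is non-decreasing, $Q\ge0$ everywhere. There are three regions.
\begin{itemize}
\item On $(-\infty,1)$ we have $w=\phi$, so $\sigma L_c[w]=|c-c^*|\phi'+Q\ge0$ in
the sense of distributions, across the sharp edge as well.
\item On $[1,\ell+cr]$ we have $E\to0$ and $P\to|c-c^*|\phi'$ uniformly as
$\varepsilon\to0$. By Lemma \ref{le-slope}, $P+E>0$ there for small $\varepsilon$.
\item On $[\ell+cr,R]$ the values of $\Phi,W,\Phi_c,W_c$ lie in $I$. Thus $P\ge0$
by \eqref{eq-delta}. By the mean value theorem there are $s_2,s_3\in I$,
depending on $\xi$, such that
$$
E=\varepsilon e^{\lambda\xi}
\big(c\lambda\beta'(W)-\lambda^2+D'(s_2)-e^{-\lambda cr}B'(s_3)\big),
$$
and this is positive by \eqref{eq-delta}.
\end{itemize}

Step III. We fix such an $\varepsilon$ and continue $W$ along a tangent line. The
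junction is $C^1$, so it creates no point mass in $L_c[w]$. The values of
$L_c[w]$ to the left of the junction are unchanged, since the delay looks only to
the left.

In case (i), $W'>0$ on $(0,R]$, and $W(R)=\Phi(R)+\delta\in(K,M^m)$. Continue $W$
along its tangent at $R$ until it reaches $M^m$, and by this constant afterwards.
Then $w=\beta(W)$ is a profile of height $M$. On $(R,+\infty)$ we have $w'\ge0$,
$w^m$ is concave, and $w>\kappa$. Therefore
$$
L_c[w]\ge d(w(\xi))-b(w(\xi-cr))\ge d(w(\xi))-b(w(\xi))\ge0
\qquad\text{on }(R,+\infty).
$$

In case (ii), $W(R)\le K-\delta<W(\ell)$. So by \eqref{eq-small}, $W'$ has a
first positive zero $\xi_1$, and $\xi_1\in(\ell,R)$. Put $k=w(\xi_1)$. Since
$K-\delta<W(\xi_1)<K$, we have $k\in(\kappa_1,\kappa)$. At $\xi_1$ we have
$w'=0$, $W''\le0$ and $L_c[w]\le0$, whence $d(k)\le b(w(\xi_1-cr))$. Redefine
$w=k$ on $[\xi_1,+\infty)$. Then $w$ is a profile of height $k$, and for
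$\xi>\xi_1$,
$$
L_c[w](\xi)=d(k)-b(w(\xi-cr))\le d(k)-b(w(\xi_1-cr))\le0.
$$
This proves both assertions.
$\hfill\Box$

\medskip

We turn to the behavior of $u$ on fixed slabs. From now on $u$ is as in Theorem
\ref{th-main}, and $M>\kappa$ is a constant with $u_0\le M$.

\begin{lemma}[Local convergence]\label{le-local}
For every $\rho>0$,
$$
\limsup_{t\to+\infty}\,\sup_{x\in\R^n}u(t,x)\le\kappa
\le\liminf_{t\to+\infty}\,\inf_{|\eta|\le\rho}u(t,x).
$$
\end{lemma}
{\it\bfseries Proof.}
Let $h(\eta)$ be a time-independent lower solution of the one dimensional problem
\eqref{eq-main}, and let $z(t,\eta)$ be the solution with $z=h$ for $t\in[-r,0]$.
Comparison gives $z\ge h$. Hence, for each $\tau>0$, the inequality
$z(t+\tau,\cdot)\ge z(t,\cdot)$ holds for $t\in[-r,0]$, and so for all $t$. Thus
$z$ is non-decreasing in $t$. Likewise, $z$ is non-increasing in $t$ if $h$ is an
upper solution. In both cases $z$ has a pointwise limit $Z(\eta)$ as
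$t\to+\infty$. Dominated convergence in the equation for $z(t+j,\eta)$, as
$j\to+\infty$, gives
\begin{equation}\label{eq-steady}
(Z^m)''+b(Z)-d(Z)=0\qquad\text{in the sense of distributions on }\R.
\end{equation}
Note that $z(t,(x-x_0)\cdot\nu)$ solves the equation in $\R^n$, so it can be
compared with $u$.

Take first the upper solution $h\equiv M$. Then $z$ is independent of $\eta$ by
uniqueness, and $z\ge u$, $z\ge\kappa$ by comparison. By \eqref{eq-steady} the
constant $Z$ equals $\kappa$. This proves the first inequality.

For the second, choose $a\in\R$ and $\mu>0$ such that $\phi_0>0$ on
$J=[a-\frac{\pi}{2\mu},a+\frac{\pi}{2\mu}]$. Since $m>1$ and $b'(0)>d'(0)$, there
is $\theta\in(0,\kappa)$ with $\theta\le\min_J\phi_0$ and
$\mu^2s^m\le b(s)-d(s)$ for $s\in[0,\theta]$. Let
$$
h(\eta)=\theta\big(\cos\mu(\eta-a)\big)^{1/m}\ \text{ on }J,\qquad
h=0\ \text{ elsewhere}.
$$
The corners of $h^m$ are convex, so $-(h^m)''\le\mu^2h^m\le b(h)-d(h)$ in the
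sense of distributions. Thus $h$ is a lower solution, and $h\le z\le\kappa$,
$z\le u$. Since $z_t\ge0$, the equation gives $(z^m)_{\eta\eta}\ge-b(\kappa)$.
So the continuous functions $z^m(t,\eta)+b(\kappa)\eta^2/2$, $t>0$, are convex in
$\eta$, and their pointwise convergence is therefore locally uniform. By
\eqref{eq-steady} and $0\le Z\le\kappa$, the function $Z^m$ is concave and
bounded on $\R$, hence constant. Then $Z$ is a zero of $b-d$ with
$Z\ge h(a)>0$, that is, $Z=\kappa$.
$\hfill\Box$

\medskip

{\it\bfseries Proof of Theorem \ref{th-main}.}
Fix speeds $c_1<c_-<c^*<c_+<c_2$.

We begin with the upper bound. Let $\overline w$ be the profile of height $M$
given by Lemma \ref{le-profile}(i) for $c=c_+$. Choose $A>0$ with
$\overline w(A-c_+r)=M$. For $t\in[-r,0]$, the upper solution
$\overline w(\eta+c_+t+A)$ equals $M$ on $\Pi(x_0,\nu)$, so it lies above $u_0$
by \eqref{eq-data}. Consequently
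$$
u(t,x)\le\overline w(\eta+c_+t+A)\le\overline w(\eta+c_2t)
\qquad\text{for }t\ge\frac{A}{c_2-c_+}.
$$
By Lemma \ref{le-local}, also $u\le\kappa_2$ for large $t$. So we may take
$\phi_2=\min\{\overline w,\kappa_2\}$.

For the lower bound, let $\underline w$ be the profile of height
$k\in(\kappa_1,\kappa)$ given by Lemma \ref{le-profile}(ii) for $c=c_-$. Choose
$\rho>0$ with $\underline w(\rho-c_-r-1)=k$, and set
$$
\underline u(t,x)=\underline w(\rho+c_-t-|\eta|),\qquad t\ge-r.
$$
This is a lower solution on each of the sets $\{\eta<0\}$ and $\{\eta>0\}$. On
$\{|\eta|<1\}$ it equals the constant lower solution $k$ for all $t\ge-r$. Hence
it is a lower solution on all of $\R^n$. For $t\in[-r,0]$ it is at most $k$ and
vanishes for $|\eta|\ge\rho$. By Lemma \ref{le-local} there is $t_0>r$ such that
$u\ge k$ for $|\eta|\le\rho$ and $t\ge t_0-r$. Comparing $u(t_0+\cdot,\cdot)$
with $\underline u$, we obtain
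$$
u(t,x)\ge\underline w\big(\rho+c_-(t-t_0)-|\eta|\big)
\ge\underline w(c_1t-|\eta|)
\qquad\text{for }t\ge\frac{c_-t_0}{c_--c_1}.
$$
So we may take $\phi_1=\underline w$, and \eqref{eq-bounds} holds for large $T$.
Finally, \eqref{eq-bounds} shows that for $t\ge T$ we have $u>0$ where
$|\eta|<c_1t$ and $u=0$ where $\eta\le-c_2t$. This gives \eqref{eq-support}.
$\hfill\Box$

\end{document}
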